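\documentclass[10pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,enumitem}
\usepackage[a4paper,lmargin=3cm,rmargin=3cm,tmargin=3.5cm,bmargin=3.5cm]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\nm}[1]{\lVert #1\rVert}
\newcommand{\free}[1]{\mathcal{F}(#1)}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Met}{Met}
\DeclareMathOperator{\diam}{diam}
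\numberwithin{equation}{section}

\title[Generic Lipschitz-free spaces and approximation properties]{Generic Lipschitz-free spaces over metrisable spaces and approximation properties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $T$ be a locally compact, separable and metrisable space, and let $\cM^T$ be the space of its compatible proper metrics, under uniform convergence. We prove that the Lipschitz-free space $\free{T,d}$ has the metric approximation property for all $d\in\cM^T$ outside a $\sigma$-porous set. No assumption is made on the dimension of $T$, so this solves a problem of Smith and Talimdjioski. If $T$ is not discrete then, outside a $\sigma$-porous set, $\free{T,d}$ is isomorphic to one fixed Banach space, Johnson's space $C_1$, and so has a Schauder basis. For an arbitrary metrisable space $T$, we prove that a generic compatible metric gives the approximation property. Using a recently announced uniformly discrete counterexample, we deduce that the bounded approximation property is generic exactly when $T$ is compact, and generically fails exactly when $T$ is not locally compact.
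\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $(M,d)$ be a metric space with base point $x_0$. The real Lipschitz functions on $M$ that vanish at $x_0$, normed by their best Lipschitz constant, form a Banach space $\Lip_0(M)$. The evaluation functionals $\delta_x$, $x\in M$, span a dense subspace of its canonical predual, the \emph{Lipschitz-free space} $\free{M}$, or free space for short. Up to isometry, $\free{M}$ is independent of the base point. We refer to \cite{weaver} for the general theory.

Whether $\free{M}$ has the approximation property (AP), the bounded approximation property (BAP) or the metric approximation property (MAP) depends delicately on the metric. It has the MAP if $M$ is a finite-dimensional normed space \cite{GK}, or if $M$ is countable and proper, meaning that closed balls are compact \cite{dalet}. It has the BAP if $M$ is doubling \cite{LP}, and the AP if $M$ is uniformly discrete \cite{kalton}. However, the AP can fail when $M$ is compact \cite{GO}, and even when $M$ is homeomorphic to the Cantor set \cite{HLP}. This led Godefroy to ask which behaviour is typical, in the sense of Baire category, among the metrics on the Cantor set \cite[Problem 6.6]{survey}.

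For a metrisable space $T$, let $\Met(T)$ be the set of metrics that induce its topology, equipped with the (possibly infinite) distance $\nm{d-e}_\infty=\sup_{x,y}|d(x,y)-e(x,y)|$. Ishiki proved that $\Met(T)$ is a Baire space \cite[Theorem 1.3]{ishiki}. The proper metrics form an open subset $\cM^T$, which is non-empty precisely when $T$ is locally compact and separable. In that case $T$ is called \emph{properly metrisable}. If $T$ is compact then $\cM^T=\Met(T)$. With the first two symbols taken from \cite{ST}, we put
\begin{align*}
\cA^{T,1}&=\{d\in\cM^T : \free{T,d}\text{ has the MAP}\},\\
\cA^T_f&=\{d\in\cM^T : \free{T,d}\text{ fails the AP}\},\\
\cB^T&=\{d\in\Met(T) : \free{T,d}\text{ has the BAP}\}.
\end{align*}

Talimdjioski answered Godefroy's question by showing that $\cA^{T,1}$ is residual when $T$ is the Cantor set \cite{Tcantor}. Smith and Talimdjioski \cite{ST} then proved that $\cA^{T,1}$ is dense in $\cM^T$ for every properly metrisable $T$, that it is residual if $T$ is zero-dimensional, and that $\cA^T_f$ is dense if $T$ is uncountable. They asked whether either set is residual in general. The best answer known to us is again due to Talimdjioski \cite[Theorem 1.1]{Tdim}: $\cA^{T,1}$ is residual if $T$ is compact and strongly countable-dimensional, that is, a countable union of closed finite-dimensional sets. This covers neither the Hilbert cube nor the real line.

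We solve the problem for all $T$, and with a stronger notion of smallness than meagreness. Call $\cP\subseteq\Met(T)$ \emph{porous} if there are $c,r_0>0$ such that, for all $d\in\Met(T)$ and $r\in(0,r_0]$, some $d'\in\Met(T)$ satisfies
\[
\nm{d'-d}_\infty\le r\quad\text{and}\quad \{e\in\Met(T):\nm{e-d'}_\infty\le cr\}\cap\cP=\emptyset.
\]
Porosity in $\cM^T$ is defined in the same way. A countable union of porous sets is \emph{$\sigma$-porous}, and such a set is clearly meagre.

\begin{theorem}\label{thm:map}
Let $T$ be properly metrisable. Then $\cM^T\setminus\cA^{T,1}$ is $\sigma$-porous in $\cM^T$. In particular, $\cA^{T,1}$ is residual and $\cA^T_f$ is meagre.
\end{theorem}

We can also identify the generic free space. Let $(G_k)_{k=1}^\infty$ be non-zero finite-dimensional spaces such that every non-zero finite-dimensional space is, for each $\epsilon>0$, $(1+\epsilon)$-isomorphic to $G_k$ for infinitely many $k$. Johnson's space \cite{johnson} is $C_1=(\bigoplus_k G_k)_{\ell_1}$. Its isomorphism class does not depend on the choice of the $G_k$.

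\begin{theorem}\label{thm:iso}
Let $T$ be properly metrisable and not discrete. Then, for all $d\in\cM^T$ outside a $\sigma$-porous set, $\free{T,d}$ is isomorphic to $C_1$, and in particular has a Schauder basis.
\end{theorem}

So the Cantor set, the spaces $\R^n$ and the Hilbert cube all have the same generic free space, up to isomorphism. Discrete spaces have to be excluded (Remark \ref{rmk:discrete}).

Next we drop properness and consider all compatible metrics on an arbitrary metrisable space.

\begin{theorem}\label{thm:ap}
Let $T$ be metrisable. Then $\free{T,d}$ has the AP for all $d\in\Met(T)$ outside a $\sigma$-porous set.
\end{theorem}

To decide when the AP can be improved here, we use the following answer to a question of Kalton, from the recent preprint \cite{openai}.
\begin{itemize}
\item[$(\ast)$] \emph{There is a countable uniformly discrete metric space whose free space fails the BAP.}
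\end{itemize}
We take $(\ast)$ as stated there. It is needed only for the non-density in (2) and for (3) below, and hence for Corollary \ref{cor:main}. Theorems \ref{thm:map}--\ref{thm:ap} are independent of it.

\begin{theorem}\label{thm:trich}
Let $T$ be metrisable.
\begin{enumerate}
\item If $T$ is compact then $\cB^T$ is residual in $\Met(T)$.
\item If $T$ is locally compact but not compact then $\cB^T$ is neither meagre nor dense in $\Met(T)$.
\item If $T$ is not locally compact then $\cB^T$ is $\sigma$-porous in $\Met(T)$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:main}
Let $T$ be metrisable. The metrics whose free space has the MAP are residual in $\Met(T)$ if and only if $T$ is compact. The metrics whose free space has the AP but fails the BAP are residual in $\Met(T)$ if and only if $T$ is not locally compact.
\end{corollary}

\begin{proof}
As $\Met(T)$ is a Baire space, this follows from Theorems \ref{thm:map}, \ref{thm:ap} and \ref{thm:trich}.
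\end{proof}

Like \cite{ST} and \cite{Tdim}, we extend Lipschitz functions from a net by a partition of unity, and alter the metric to control the norm of the extension. The difficulty is to keep this control for all nearby metrics, which can be arbitrary at small scales. In \cite[Section 3]{Tdim} this is achieved with covers of bounded order, and the resulting bound grows with $\dim T$. We instead stretch the metric so much, at small scales, that the partition of unity becomes almost locally constant. The stretching is truncated, so its uniform size does not depend on how strong it is. It can therefore absorb the order of any cover.

Section \ref{sec:prelim} fixes notation and contains the perturbation arguments. The four theorems are proved in Section \ref{sec:proofs}, which closes with an open problem.

\section{Notation and preliminary results}\label{sec:prelim}

All Banach spaces are real. From now on $T$ is a metrisable space with base point $x_0$ and, to avoid trivialities, at least two points. A metric space is \emph{uniformly discrete} if its non-zero distances are bounded away from $0$. The Lipschitz constant of a map $\psi$ with respect to a metric $e$ on its domain is $\Lip_e(\psi)$.

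We use the following facts from \cite[Chapter 3]{weaver}. The map $x\mapsto\delta_x$ is an isometry. A Lipschitz map $\psi$ from $M$ to a Banach space with $\psi(x_0)=0$ has a \emph{linearisation}, namely an operator on $\free{M}$ of norm $\Lip(\psi)$ that sends $\delta_x$ to $\psi(x)$. If $x_0\in A\subseteq M$ then $\free{A}$ is isometrically a subspace of $\free{M}$. Multiplying the metric by a constant does not change the isometry class of $\free{M}$. If all non-zero distances in $M$ are equal, then $\free{M}$ is $2$-isomorphic to some $\ell_1(\Gamma)$.

We say that $X$ \emph{$K$-factors through} $Y$ if there are operators $J\colon X\to Y$ and $P\colon Y\to X$ with $PJ=I_X$ and $\nm{P}\nm{J}\le K$. Then $X$ is isomorphic to a complemented subspace of $Y$, and $X$ has the $K\lambda$-BAP if $Y$ has the $\lambda$-BAP.

Suppose that $d\in\cM^T$, $e\in\Met(T)$ and $\nm{e-d}_\infty<\infty$. A closed $e$-ball is a closed subset of a closed $d$-ball, so $e\in\cM^T$. Thus $\cM^T$ is open in $\Met(T)$, and $\cP\cap\cM^T$ is porous in $\cM^T$ whenever $\cP$ is porous in $\Met(T)$. It therefore suffices to prove porosity in $\Met(T)$.

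We begin with four lemmas about Banach spaces. The first is standard.

\begin{lemma}\label{lm:transfer}
Let $Q_n$ be operators on a Banach space $X$ such that $Q_n\to I$ strongly and $\limsup_n\nm{Q_n}\le1$. Suppose that $Q_nX$ is contained in a closed subspace $X_n$ of $X$. If every $X_n$ has the AP (respectively, the $\lambda$-BAP), then so does $X$.
\end{lemma}

\begin{proof}
Given a compact set $L\subseteq X$, we have $Q_n\to I$ uniformly on $L$. Take $n$ large, and compose $Q_n$ with a finite-rank operator on $X_n$ that approximates the identity on $Q_nL$. In the bounded case, multiply the result by a scalar close to $1$ to bring its norm down to $\lambda$.
\end{proof}

The next lemma is essentially contained in \cite[Section 4]{kalton}. Its proof uses the logarithmic cut-off from \cite[Proposition 5.1]{GK}, which also appears in \cite[Section 2]{ST}.

\begin{lemma}\label{lm:radial}
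Let $(M,d)$ be a metric space, and let $M_R$ be the closed ball of radius $R$ about the base point $x_0$.
\begin{enumerate}[label=(\roman*)]
\item If $\free{M_R}$ has the AP (respectively, the $\lambda$-BAP) for all $R>0$, then so does $\free{M}$.
\item The space $\free{M}$ $8$-factors through $\big(\bigoplus_{k\in\Z}\free{M_{\exp(k+1)}}\big)_{\ell_1}$.
\item If $M$ is uniformly discrete then $\free{M}$ has the AP. If all the $M_R$ are finite then $\free{M}$ has the MAP.
\end{enumerate}
\end{lemma}

\begin{proof}
For an $L$-Lipschitz function $u\colon\R\to[0,1]$, put $\Phi_u(x)=u(\log d(x,x_0))\delta_x$ if $x\ne x_0$, and $\Phi_u(x_0)=0$. If $0<s=d(x,x_0)\le t=d(y,x_0)$ then
\[
\nm{\Phi_u(x)-\Phi_u(y)}\le Ls\log(t/s)+d(x,y)\le L(t-s)+d(x,y)\le(1+L)d(x,y).
\]
Also $\nm{\Phi_u(y)}\le d(y,x_0)$, so $\Phi_u$ is $(1+L)$-Lipschitz.

For (i), let $u$ be $1$ on $(-\infty,n]$, $0$ on $[2n,\infty)$ and affine in between. The linearisation $Q_n$ of $\Phi_u$ has norm at most $1+\frac1n$, takes values in $\free{M_{\exp(2n)}}$, and fixes $\delta_x$ for $x\in M_{\exp(n)}$. Now apply Lemma \ref{lm:transfer}.

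For (ii), let $u_k(t)=\max(0,1-|t-k|)$. Each $\Phi_{u_k}$ is $2$-Lipschitz, and at most two of these maps are non-zero at any point. Hence $x\mapsto(\Phi_{u_k}(x))_k$ is an $8$-Lipschitz map into the $\ell_1$-sum. Since $\sum_ku_k=1$, the summation operator is a left inverse of its linearisation.

Part (iii) follows from (i), because the free space over a bounded uniformly discrete space is isomorphic to some $\ell_1(\Gamma)$.
\end{proof}

Every $\ell_1$-sum of countably many finite-dimensional spaces is isomorphic to a complemented subspace of $C_1$, and $C_1$ is isomorphic to $\ell_1(C_1)$. Both facts follow by matching summands. We shall recognise $C_1$ by the following gliding hump argument.

\begin{lemma}\label{lm:johnson}
Let $X$ be isomorphic to a complemented subspace of $C_1$. Suppose that, for some $K_0$, every $G_k$ $K_0$-factors through $X$. Then $X$ is isomorphic to $C_1$.
\end{lemma}

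\begin{proof}
We may assume that $X$ is a complemented subspace of $C_1$. Let $\pi_m$ be the projection of $C_1$ onto its first $m$ summands, with $\pi_0=0$. By hypothesis there is $K\geq 1$ such that every finite-dimensional space $E$ admits operators $J\colon E\to X$ and $P\colon C_1\to E$ with $PJ=I_E$, $\nm{J}\le1$ and $\nm{P}\le K$. Put $\epsilon=1/(8K)$.

Fix $E$ and $m$. Applying the above to $\ell_1^n(E)$ gives $J^{(i)}\colon E\to X$ and $P^{(i)}\colon C_1\to E$, $i\le n$, of norms at most $1$ and $K$, such that $P^{(i)}J^{(i)}=I_E$ and $P^{(i)}J^{(j)}=0$ for $i\ne j$. The operators $\pi_mJ^{(i)}$ lie in the unit ball of a finite-dimensional space that does not depend on $n$. So, if $n$ is large, there are $i\neq j$ with $\nm{\pi_m(J^{(i)}-J^{(j)})}\le\epsilon$. Moreover, $P^{(i)}$ is a left inverse of $J^{(i)}-J^{(j)}$.

We can therefore choose recursively integers $0=m_0<m_1<\cdots$ and operators $J_k\colon G_k\to X$ and $P_k\colon C_1\to G_k$ such that
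\[
P_kJ_k=I_{G_k},\quad\nm{J_k}\le2,\quad\nm{P_k}\le K,\quad\nm{\pi_{m_{k-1}}J_k}\le\epsilon,\quad\nm{(I-\pi_{m_k})J_k}\le\epsilon.
\]
Put $\Delta_k=\pi_{m_k}-\pi_{m_{k-1}}$, so that $\nm{J_k-\Delta_kJ_k}\le2\epsilon$. Define $J\colon C_1\to X$ and $P\colon C_1\to C_1$ by $J((z_k)_k)=\sum_kJ_kz_k$ and $Pw=(P_k\Delta_kw)_k$. Then $\nm{J}\le2$ and $\nm{P}\le K$. For $z$ in the $k$th summand,
\[
\nm{PJz-z}\le\nm{P(J_k-\Delta_kJ_k)z}+\nm{P_k(\Delta_kJ_k-J_k)z}\le4\epsilon K\nm{z}=\tfrac12\nm{z}.
\]
As $C_1$ is an $\ell_1$-sum, $\nm{PJ-I}\le\frac12$. Hence $PJ$ is invertible, and $C_1$ is isomorphic to a complemented subspace of $X$. Since $C_1$ is isomorphic to $\ell_1(C_1)$, Pe{\l}czy\'nski's decomposition method \cite[Theorem 2.2.3]{AK} completes the proof.
\end{proof}

\begin{remark}\label{rmk:basis}
The space $C_1$ is known to have a Schauder basis; see \cite{JRZ}. This can also be read off Lemma \ref{lm:johnson}. By the construction in \cite{pelczynski}, each $G_k$ $2$-factors through a finite-dimensional space with a monotone basis. The $\ell_1$-sum of these spaces has a basis and satisfies the hypotheses of the lemma.
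\end{remark}

\begin{lemma}\label{lm:lifting}
Every non-zero finite-dimensional space $E$ $2$-factors through $\free{N}$ for some finite metric space $N$.
\end{lemma}

\begin{proof}
Let $\beta\colon\free{E}\to E$ be the linearisation of the identity. By the lifting theorem of Godefroy and Kalton \cite[Theorem 3.1]{GK}, there is a linear isometry $U\colon E\to\free{E}$ with $\beta U=I_E$. Approximating $U$ on a basis, we find a finite set $N\subseteq E$ containing $0$, and $U'\colon E\to\free{N}$ with $\nm{U'-U}\le\frac13$. Then $\nm{U'}\le\frac43$, and $(\beta U')^{-1}\beta$ restricts to a left inverse of $U'$ of norm at most $\frac32$.
\end{proof}

We now come to the perturbation of metrics. If $d\in\Met(T)$ and $\sigma$ is a continuous pseudometric on $T$, then $d+\sigma\in\Met(T)$. Ishiki used perturbations of this form, with $\sigma$ a truncated pseudometric built from a partition of unity, to produce Lebesgue numbers \cite[Theorem 1.1]{ishiki}. The next lemma combines this device with large weights and a local form of McShane's extension formula. It is the step that removes all dependence on dimension.

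\begin{lemma}\label{lm:smoothing}
Let $X$ be a Banach space, let $\varphi\colon T\to X$ be continuous and let $\kappa>0$. There is a continuous pseudometric $\sigma\colon T^2\to[0,1]$ with the following properties.
\begin{enumerate}[label=(\roman*)]
\item If $\sigma(x,y)<1$ then $\nm{\varphi(x)-\varphi(y)}\le\kappa$.
\item For every metric $e$ on $T$ with $\sigma\le e+\frac14$, there is $\psi\colon T\to X$ such that $\nm{\psi-\varphi}_\infty\le\kappa$, and $\nm{\psi(x)-\psi(y)}\le\kappa e(x,y)$ whenever $e(x,y)\le\frac14$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Stone's theorem, every open cover of $T$ has an open refinement that is both locally finite and $\sigma$-discrete \cite[Theorem 4.4.1]{engelking}. Hence there is a locally finite cover $\cV$ of $T$ by non-empty open sets $V$ with $\diam\varphi(V)\le\kappa/2$, which splits into subfamilies $\cV_n$, $n\ge1$, each consisting of pairwise disjoint sets. Let $(p_V)_{V\in\cV}$ be a continuous partition of unity with $p_V=0$ outside $V$. For $V\in\cV_n$ pick $z_V\in\varphi(V)$, and set
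\[
L_V=\frac{2^{n+2}(1+\nm{z_V})}{\kappa},\qquad h_V=L_Vp_V.
\]
Define
\[
\sigma(x,y)=\min\Big(1,\ \frac{\nm{\varphi(x)-\varphi(y)}}{\kappa}+\sum_{V\in\cV}|h_V(x)-h_V(y)|\Big).
\]
This is a pseudometric, it is continuous by local finiteness, and it satisfies (i).

Let $e$ be as in (ii). If $e(x,y)\le\frac12$ then $\sigma(x,y)\le\frac34<1$, and so
\begin{equation}\label{eq:coarse}
|h_V(x)-h_V(y)|\le\sigma(x,y)\le e(x,y)+\tfrac14\quad\text{for all }V\in\cV.
\end{equation}
Put
\[
g_V(x)=\inf\{h_V(y)+2e(x,y) : y\in T,\ e(x,y)\le\tfrac12\}.
\]
Taking $y=x$ shows that $0\le g_V\le h_V$, so $g_V$ vanishes outside $V$. By \eqref{eq:coarse}, the term corresponding to $y$ is at least $h_V(x)+e(x,y)-\frac14$. Hence $g_V\ge h_V-\frac14$, and the infimum is unchanged if we allow only those $y$ with $e(x,y)\le\frac14$. If $e(x,x')\le\frac14$, then all such $y$ are admissible in the definition of $g_V(x')$, whence $g_V(x')\le g_V(x)+2e(x,x')$. By symmetry,
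\begin{equation}\label{eq:local}
|g_V(x)-g_V(x')|\le2e(x,x')\quad\text{whenever }e(x,x')\le\tfrac14.
\end{equation}

Define $\psi(x)=\sum_Vg_V(x)z_V/L_V$, which is a finite sum for each $x$. For $V\in\cV_n$ we have $\nm{z_V}/L_V\le2^{-n-2}\kappa$, and each point lies in at most one member of $\cV_n$. Therefore
\begin{align*}
\nm{\psi(x)-\varphi(x)}&\le\sum_V\big(h_V(x)-g_V(x)\big)\frac{\nm{z_V}}{L_V}+\sum_Vp_V(x)\nm{z_V-\varphi(x)}\\
&\le\frac14\sum_{n=1}^\infty2^{-n-2}\kappa+\frac\kappa2\le\kappa.
\end{align*}
At most two members of $\cV_n$ meet $\{x,x'\}$. So if $e(x,x')\le\frac14$, then \eqref{eq:local} gives
\[
\nm{\psi(x)-\psi(x')}\le\sum_{n=1}^\infty2\cdot2e(x,x')\cdot2^{-n-2}\kappa=\kappa e(x,x').\qedhere
\]
\end{proof}

The following proposition is our main tool. It starts from a continuous map that is $1$-Lipschitz up to an additive error of about $r$. After moving the metric by at most $r$, we obtain approximations to this map that are almost $1$-Lipschitz, for a whole ball of metrics whose radius is proportional to $r$.

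\begin{proposition}\label{prop:key}
Let $d\in\Met(T)$, $r>0$ and $\eta\in(0,\frac14]$. Let $\varphi$ be a continuous map from $T$ to a Banach space $X$ such that
\[
\nm{\varphi(x)-\varphi(y)}\le d(x,y)+(1+2\eta)r\quad\text{for all }x,y\in T.
\]
Let $A\subseteq T$ be such that $\nm{\varphi(a)-\varphi(b)}\ge r$ for distinct $a,b\in A$. Then there is $d'\in\Met(T)$, with $d\le d'\le d+r$ and with $d'(a,b)=d(a,b)+r$ for distinct $a,b\in A$, that has the following property. For each $e\in\Met(T)$ with $\nm{e-d'}_\infty\le\eta r$, there is $\psi\colon T\to X$ such that
\begin{enumerate}[label=(\roman*)]
\item $\psi=\varphi$ on $A$, and $\nm{\psi-\varphi}_\infty\le\eta r$;
\item $\Lip_e(\psi)\le1+5\eta$;
\item $\nm{\psi(x)-\psi(y)}\le\eta e(x,y)$ whenever $e(x,y)\le r/4$.
\end{enumerate}
\end{proposition}

\begin{proof}
Dividing $\varphi$ and the metrics by $r$, we may assume that $r=1$. Let $\sigma$ be given by Lemma \ref{lm:smoothing} for $\varphi$ and $\kappa=\eta/9$, and set $d'=d+\sigma$. Part (i) of that lemma shows that $\sigma(a,b)=1$ for distinct $a,b\in A$.

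Suppose that $\nm{e-d'}_\infty\le\eta$. Then $\sigma\le d'\le e+\frac14$, so part (ii) of the lemma provides a map $\psi_0$. We correct it on $A$. Distinct points of $A$ are at $e$-distance at least $\frac34$, so at most one of the functions $b_a=\max(0,1-4e(\cdot,a))$, $a\in A$, is non-zero at any point. Hence
\[
w=\sum_{a\in A}b_a\cdot\big(\varphi(a)-\psi_0(a)\big)
\]
satisfies $\nm{w}_\infty\le\kappa$ and $\Lip_e(w)\le8\kappa$. Put $\psi=\psi_0+w$. Then $\psi=\varphi$ on $A$ and $\nm{\psi-\varphi}_\infty\le2\kappa$, which gives (i). If $e(x,y)\le\frac14$ then $\nm{\psi(x)-\psi(y)}\le9\kappa e(x,y)$, which gives (iii).

To prove (ii), it remains to consider $x,y$ with $e(x,y)>\frac14$. If $\sigma(x,y)<1$ then
\[
\nm{\psi(x)-\psi(y)}\le\nm{\varphi(x)-\varphi(y)}+4\kappa\le5\kappa\le20\kappa e(x,y)\le e(x,y).
\]
If $\sigma(x,y)=1$ then $e(x,y)\ge d(x,y)+1-\eta\ge\frac34$, and so
\[
\nm{\psi(x)-\psi(y)}\le d(x,y)+1+2\eta+4\kappa\le e(x,y)+\tfrac{31}{9}\eta\le(1+5\eta)e(x,y).\qedhere
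\]
\end{proof}

We apply Proposition \ref{prop:key} twice. The first application gives almost contractive projections onto free spaces over uniformly discrete sets. For $\epsilon\in(0,1)$, let $\cG_\epsilon$ be the set of $e\in\Met(T)$ for which there exist an $e$-uniformly discrete set $A\subseteq T$ containing $x_0$, a number $s>0$ and a map $\psi\colon T\to\free{A,e}\subseteq\free{T,e}$ such that
\begin{enumerate}[label=(G\arabic*)]
\item $\psi(a)=\delta_a$ for all $a\in A$, and $\nm{\psi(x)-\delta_x}\le\epsilon$ for all $x\in T$;
\item $\Lip_e(\psi)\le1+\epsilon$;
\item $\nm{\psi(x)-\psi(y)}\le\epsilon e(x,y)$ whenever $e(x,y)\le s$.
\end{enumerate}

\begin{proposition}\label{prop:generic}
For every $\epsilon\in(0,1)$, the set $\Met(T)\setminus\cG_\epsilon$ is porous.
\end{proposition}

\begin{proof}
Put $\eta=\epsilon/8$, and let $d\in\Met(T)$ and $0<r\le\epsilon/2$. Let $A\subseteq T$ be maximal among the sets that contain $x_0$ and whose distinct points are at $d$-distance at least $\eta r$. The open $d$-balls of radius $\eta r$ about the points of $A$ cover $T$. Choose a locally finite continuous partition of unity $(\lambda_a)_{a\in A}$ such that $\lambda_a$ vanishes outside the ball about $a$. Then $\lambda_a(b)=0$ for $b\in A\setminus\{a\}$, and so $\lambda_a(a)=1$.

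Define a metric on $A$ by $d_A(a,b)=d(a,b)+r$ for $a\ne b$. Let $X=\free{A,d_A}$, and define the continuous map $\varphi\colon T\to X$ by $\varphi(x)=\sum_a\lambda_a(x)\delta_a$. Then $\varphi(a)=\delta_a$ for $a\in A$, and
\[
\nm{\varphi(x)-\varphi(y)}\le\sum_{a,b\in A}\lambda_a(x)\lambda_b(y)d_A(a,b)\le d(x,y)+2\eta r+r.
\]
Thus Proposition \ref{prop:key} applies. It gives $d'\in\Met(T)$ that agrees with $d_A$ on $A$ and satisfies $\nm{d'-d}_\infty\le r$. It suffices to show that $e\in\cG_\epsilon$ whenever $e\in\Met(T)$ and $\nm{e-d'}_\infty\le\eta r$.

The non-zero values of $d_A$ are at least $r$, so $(1-\eta)d_A\le e\le(1+\eta)d_A$ on $A^2$. Hence $A$ is $e$-uniformly discrete, and the natural operator $j\colon X\to\free{A,e}$ has norm at most $1+\eta$. Let $\psi$ be the map that Proposition \ref{prop:key} provides for $e$. We check that $j\psi$ is as required.

Since $(1+\eta)(1+5\eta)\le1+\epsilon$ and $(1+\eta)\eta\le\epsilon$, conditions (G2) and (G3) hold, with $s=r/4$. Clearly $j\psi(a)=\delta_a$ for $a\in A$. Finally, if $\lambda_a(x)>0$ then $e(x,a)\le d(x,a)+r+\eta r\le(1+2\eta)r$. Therefore
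\[
\nm{j\psi(x)-\delta_x}\le\nm{j}\nm{\psi(x)-\varphi(x)}+\sum_a\lambda_a(x)e(x,a)\le(1+\eta)\eta r+(1+2\eta)r\le2r\le\epsilon,
\]
and (G1) holds.
\end{proof}

The second application places a prescribed free space inside $\free{T,e}$ as a complemented subspace. Small copies of a given metric space were inserted into $T$ in \cite{Tcantor} and \cite{ST} to prove that $\cA^T_f$ is dense. Here the inserted space is uniformly discrete, and the conclusion holds on a ball of metrics.

\begin{proposition}\label{prop:plant}
Let $(N,\theta)$ be a countable uniformly discrete metric space with at least two points, and let $s>0$ be the infimum of its non-zero distances. Let $d\in\Met(T)$, and let $t_n$, $n\in N$, be distinct points that form a closed discrete set $S\subseteq T$ of $d$-diameter at most $s$. Then there is $d'\in\Met(T)$, with $\nm{d'-d}_\infty\le\diam N+s$, such that $\free{N}$ $8$-factors through $\free{T,e}$ whenever $e\in\Met(T)$ and $\nm{e-d'}_\infty\le s/4$.
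\end{proposition}

Here $N$ may be finite, and $\diam N$ may be infinite.

\begin{proof}
The open sets $U_n=(T\setminus S)\cup\{t_n\}$ cover $T$. Take a locally finite continuous partition of unity $(\lambda_n)_{n\in N}$ with $\lambda_n=0$ outside $U_n$, and define $\varphi\colon T\to\free{N}$ by $\varphi(x)=\sum_n\lambda_n(x)\delta_n$. This map is continuous, $\varphi(t_n)=\delta_n$, and $\nm{\varphi(x)-\varphi(y)}\le\diam N$. Put
\[
d_1(x,y)=d(x,y)+\nm{\varphi(x)-\varphi(y)}.
\]
Apply Proposition \ref{prop:key} to $d_1\in\Met(T)$ and $\varphi$, with $A=S$, $r=s$ and $\eta=\frac14$. The resulting metric $d'$ satisfies $\nm{d'-d}_\infty\le\diam N+s$.

Let $\nm{e-d'}_\infty\le s/4$. We obtain $\psi\colon T\to\free{N}$ with $\psi(t_n)=\delta_n$ and $\Lip_e(\psi)\le\frac94$. In the other direction, for $m\ne n$,
\[
e(t_m,t_n)\le d(t_m,t_n)+\theta(m,n)+s+\tfrac s4\le\tfrac{13}{4}\theta(m,n).
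\]
Choose the base point of $T$ to be $t_{n_0}$, where $n_0$ is the base point of $N$. The linearisations of $n\mapsto\delta_{t_n}$ and of $\psi$ then compose to the identity of $\free{N}$, and the product of their norms is at most $\frac{13}{4}\cdot\frac94<8$.
\end{proof}

\begin{corollary}\label{cor:plant}
Let $N$ be a countable, bounded, uniformly discrete metric space with at least two points. Suppose either that $N$ is finite and $T$ is not discrete, or that $T$ is not locally compact. Then the set of $e\in\Met(T)$ for which $\free{N}$ does not $8$-factor through $\free{T,e}$ is porous.
\end{corollary}

\begin{proof}
Let $d\in\Met(T)$ and $r>0$. Rescale the metric of $N$ so that $\diam N+s=r$, where $s$ is as in Proposition \ref{prop:plant}. Then $s=cr$, where $c>0$ is independent of $d$ and $r$.

In the first case, the closed $d$-ball of radius $s/2$ about a non-isolated point is infinite, so it contains a set $S$ with as many points as $N$. In the second case, take the closed $d$-ball of radius $s/2$ about a point that has no compact neighbourhood. This ball is not compact, so it contains an infinite set that is closed and discrete in $T$, and we choose $S$ inside that set. In both cases Proposition \ref{prop:plant} shows that the set in question is porous, with constant $c/4$.
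\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

The sets $\cG_\epsilon$ increase with $\epsilon$, so
\[
\cG:=\bigcap_{0<\epsilon<1}\cG_\epsilon=\bigcap_{n=1}^\infty\cG_{2^{-n}}.
\]
By Proposition \ref{prop:generic}, $\Met(T)\setminus\cG$ is $\sigma$-porous.

\begin{proof}[Proof of Theorems \ref{thm:map} and \ref{thm:ap}]
Let $e\in\cG$, and let $A_n$ and $\psi_n$ witness that $e\in\cG_{2^{-n}}$. By (G1) and (G2), the linearisations of the $\psi_n$ are projections
\begin{equation}\label{eq:Qn}
Q_n\colon\free{T,e}\to\free{A_n,e}\quad\text{with}\quad\nm{Q_n}\le1+2^{-n}\quad\text{and}\quad\nm{Q_n\delta_x-\delta_x}\le2^{-n}\ \ (x\in T).
\end{equation}
In particular, $Q_n\to I$ strongly. Each $\free{A_n,e}$ has the AP by Lemma \ref{lm:radial}(iii), so $\free{T,e}$ has the AP by Lemma \ref{lm:transfer}. This proves Theorem \ref{thm:ap}.

If $e$ is also proper, then bounded subsets of the uniformly discrete set $A_n$ are finite. The same two lemmas show that $\free{A_n,e}$, and hence $\free{T,e}$, has the MAP. Thus $\cG\cap\cM^T\subseteq\cA^{T,1}$, which proves Theorem \ref{thm:map}.
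\end{proof}

The next proof uses (G3) to add up the contributions of widely separated scales. It is in the spirit of Kalton's treatment of H\"older metrics in \cite{kalton}.

\begin{proof}[Proof of Theorem \ref{thm:iso}]
Let $e\in\cG\cap\cM^T$. We first show that $\free{T,e}$ is isomorphic to a complemented subspace of $C_1$. Put $\epsilon_1=\frac12$. Given $\epsilon_n$, let $A_n$, $s_n$ and $\psi_n$ witness that $e\in\cG_{\epsilon_n}$, with $s_n$ decreased if necessary so that $s_n\le\epsilon_n$, and put $\epsilon_{n+1}=s_n/2$. Then $\epsilon_n\le2^{-n}$ and $s_{n+1}\le s_n/2$. Set $A_0=\{x_0\}$ and $\psi_0=0$.

Fix distinct $x,y\in T$, and write $t=e(x,y)$, $v=\delta_x-\delta_y$ and $v_n=\psi_n(x)-\psi_n(y)$. Let $m\ge1$ be least such that $s_m<t$. By (G3), (G2) and (G1), respectively,
\begin{align*}
\nm{v_n}&\le2^{-n}t&&\text{for }1\le n<m,\\
\nm{v_m}&\le2t,\\
\nm{v_n-v}&\le2\epsilon_n=s_{n-1}\le2^{m+1-n}t&&\text{for }n>m.
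\end{align*}
As $v_0=0$ and $\nm{v}=t$, it follows that
\begin{equation}\label{eq:variation}
\sum_{n=1}^\infty\nm{v_n-v_{n-1}}\le2\sum_{n<m}\nm{v_n}+2\nm{v_m}+\nm{v}+2\sum_{n>m}\nm{v_n-v}\le11t.
\end{equation}
All the $\psi_n$ vanish at $x_0$. So \eqref{eq:variation} shows that $x\mapsto(\psi_n(x)-\psi_{n-1}(x))_{n\ge1}$ is a well-defined $11$-Lipschitz map from $(T,e)$ into
\[
W=\Big(\bigoplus_{n=1}^\infty\free{A_{n-1}\cup A_n,e}\Big)_{\ell_1}.
\]
Since $\psi_n(x)\to\delta_x$, the summation operator $W\to\free{T,e}$ is a left inverse of its linearisation. Hence $\free{T,e}$ $11$-factors through $W$. Bounded subsets of $A_{n-1}\cup A_n$ are finite because $e$ is proper. By Lemma \ref{lm:radial}(ii), $W$ therefore $8$-factors through an $\ell_1$-sum of countably many finite-dimensional spaces. It follows that $\free{T,e}$ is isomorphic to a complemented subspace of $C_1$.

For each $k$, Lemma \ref{lm:lifting} gives a finite metric space $N_k$ such that $G_k$ $2$-factors through $\free{N_k}$. As $T$ is not discrete, Corollary \ref{cor:plant} gives a porous set $\cP_k$ such that $G_k$ $16$-factors through $\free{T,e}$ for all $e\notin\cP_k$. By Lemma \ref{lm:johnson}, $\free{T,e}$ is isomorphic to $C_1$ for every $e\in\cM^T$ outside the $\sigma$-porous set $(\Met(T)\setminus\cG)\cup\bigcup_k\cP_k$. The assertion about bases follows from Remark \ref{rmk:basis}.
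\end{proof}

\begin{remark}\label{rmk:discrete}
The conclusion of Theorem \ref{thm:iso} fails for every discrete properly metrisable space $T$. This is obvious if $T$ is finite. Otherwise we may take $T=\N$. Every metric $e$ within $\frac12$ of the usual one is Lipschitz equivalent to it, so $\free{\N,e}$ is isomorphic to $\ell_1$ for all such $e$. But $\ell_1$ has cotype $2$, whereas $C_1$ contains the spaces $\ell_\infty^n$ uniformly.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:trich}]
Part (1) follows from Theorem \ref{thm:map}. For the rest of the proof, let $N$ be the space given by $(\ast)$, and let $s>0$ be the infimum of its non-zero distances.

Suppose that $T$ is not compact. Then $T$ has a countably infinite closed discrete subset, and some $d\in\Met(T)$ is bounded by $s$. Proposition \ref{prop:plant} gives a ball of positive radius in $\Met(T)$ on which $\free{N}$ $8$-factors through $\free{T,e}$. This ball misses $\cB^T$, so $\cB^T$ is not dense.

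Suppose that $T$ is not locally compact, and let $k\in\N$. By Lemma \ref{lm:radial}(i), there is a ball $N_k$ of $N$ such that $\free{N_k}$ fails the $8k$-BAP. If $\free{T,e}$ has the $k$-BAP, then $\free{N_k}$ cannot $8$-factor through it. By Corollary \ref{cor:plant}, the set of such $e$ is porous. Taking the union over $k$ proves (3).

It remains to show that $\cB^T$ is not meagre if $T$ is locally compact. When $T$ is separable this is immediate from Theorem \ref{thm:map}, as $\cM^T$ is then a non-empty open subset of the Baire space $\Met(T)$. In general, $T$ is a disjoint union of non-empty clopen separable subspaces $T_i$, $i\in\Lambda$ \cite[Theorem 5.1.27]{engelking}. Choose $d_i\in\cM^{T_i}$ and $o_i\in T_i$, and let $O=\{o_i:i\in\Lambda\}$. Define $d\in\Met(T)$ by $d=d_i$ on $T_i^2$, and
\[
d(x,y)=d_i(x,o_i)+1+d_j(o_j,y)\quad\text{for }x\in T_i,\ y\in T_j,\ i\ne j.
\]
Let $e\in\cG$ satisfy $\nm{e-d}_\infty\le\frac18$. These metrics form a non-meagre set, so it suffices to show that $e\in\cB^T$.

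The restriction of $e$ to each $T_i$ is proper. Let $\tilde e$ be obtained from these restrictions in the same way as $d$ was obtained from the $d_i$. For points in different $T_i$ we have $|e-\tilde e|\le\frac38$ and $\tilde e\ge1$. Hence $\frac58\tilde e\le e\le\frac{11}{8}\tilde e$ on $T^2$. Let $A_n$ and $Q_n$ be as in \eqref{eq:Qn}, and put $A_n'=A_n\cup O$. The $\tilde e$-Lipschitz constant of a function on $A_n'$ is the supremum of its Lipschitz constants on $O$ and on the sets $A_n'\cap T_i$. Consequently $\free{A_n',\tilde e}$ is isometric to
\[
\free{O,\tilde e}\oplus_1\Big(\bigoplus_{i\in\Lambda}\free{A_n'\cap T_i,e}\Big)_{\ell_1}.
\]
The first summand is $2$-isomorphic to some $\ell_1(\Gamma)$, and the others have the MAP by Lemma \ref{lm:radial}(iii). Thus $\free{A_n',\tilde e}$ has the $2$-BAP, and $\free{A_n',e}$ has the $5$-BAP. The latter space contains the range of $Q_n$, so $\free{T,e}$ has the $5$-BAP by Lemma \ref{lm:transfer}.
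\end{proof}

When $T$ is compact, the projections in \eqref{eq:Qn} have finite rank and their norms tend to $1$, but our argument does not make these norms equal to $1$. Likewise, the basis in Theorem \ref{thm:iso} is obtained through an isomorphism. We have not been able to decide the following isometric question.

\begin{problem}
Let $T$ be compact and metrisable, with no isolated points. Is the set of $d\in\cM^T$ for which $\free{T,d}$ has a monotone Schauder basis residual, or is it meagre?
\end{problem}

\end{document}
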